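# Change of enrichment is locally fully faithful, and Cat(V) determines V

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lawson proved that a lax $\mathbb E_{n+1}$-monoidal functor $V\to W$ induces a lax $\mathbb E_n$-monoidal functor from $V$-enriched to $W$-enriched ∞-categories. We prove a converse. If $V$ has an initial object compatible with its tensor product, this construction is a fully faithful functor between ∞-categories of lax functors, and its image is cut out by two conditions independent of $n$. For $n\ge1$ we deduce that $\mathbb E_m$-refinements of the monoidal structure on $\mathrm{Cat}(V)$ correspond exactly to $\mathbb E_{m+1}$-refinements of the one on $V$. For presentably monoidal bases we classify all equivalences $\mathrm{Cat}(V)\simeq\mathrm{Cat}(W)$. In particular, the bare ∞-category $\mathrm{Cat}(V)$ determines the monoidal ∞-category $V$ up to reversing the tensor product of a direct factor.

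## 1. Introduction

"Category" and "operad" mean ∞-category and ∞-operad. Bases of enrichment are locally small, and we enlarge the universe when needed.

For a monoidal category $V$, let $\mathrm{Cat}(V)$ be the category of small complete $V$-enriched categories [GH]. Let $\mathbf I$ be the completion of the one-object category with endomorphism object $1$. It corepresents the space of objects, $\mathrm{ob}$.

For an operad $P$, write $\mathrm{Lax}_P(-,-)$ for the category of lax $P$-monoidal functors and $\mathrm{Eq}_P(-,-)$ for the space of $P$-monoidal equivalences. We write $O\otimes\mathbb E_1$ for the Boardman–Vogt tensor product, so that $\mathbb E_n\otimes\mathbb E_1\simeq\mathbb E_{n+1}$ for $0\le n\le\infty$. An $(O\otimes\mathbb E_1)$-monoidal category $V$ has an underlying monoidal category $V_o$ for each colour $o$ of $O$.

### Previous results

* Gepner and Haugseng showed that $\mathrm{Cat}(V)$ is $O$-monoidal when $V$ is $(O\otimes\mathbb E_1)$-monoidal, functorially in strong functors [GH, 5.7.12]. Haugseng [Ha1] and Reutter–Zetto [RZ] proved compatibility with colimits and gave other descriptions of this structure.
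* Lawson [La] proved functoriality in lax functors, for enriched categories with a set of objects. He also treats operads that are not monoidal categories, which we do not.
* Several partial converses are known. The delooping theorem [GH, §6.3] embeds $\mathbb E_{n+1}$-algebras in $W$ into $\mathbb E_n$-algebras in $\mathrm{Cat}(W)$. Weber [We, §2.1] showed that the passage from an ordinary category to its category of enriched graphs is locally fully faithful over $\mathrm{Set}$. Haugseng [Ha2] describes closed symmetric monoidal enriched categories by lax symmetric monoidal functors, under a 2-functoriality assumption.
* Joyal and Street [JS] observed that a non-symmetric braiding on an ordinary category $V$ does not induce a braiding on $V$-categories. See also Forcey [Fo].
* Toën [To] computed the automorphisms of $\mathrm{Cat}_{(\infty,1)}$, and Barwick and Schommer-Pries [BS] those of $\mathrm{Cat}_{(\infty,k)}$.

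### New results

An initial object $\varnothing$ is *absorbing* if $\varnothing\otimes v$ and $v\otimes\varnothing$ are initial for all $v$. An operad is *unital* if each colour has a contractible space of nullary operations. Every $\mathbb E_n$ is unital.

Let $O$ be unital and let $\Phi:\mathrm{Cat}(V)\to\mathrm{Cat}(W)$ be lax $O$-monoidal. An object $x:\mathbf I\to C$ determines an object $\Phi x$ of $\Phi C$, namely the composite $\mathbf I\to\Phi\mathbf I\to\Phi C$.

**Theorem A.** *Let $O$ be an operad.*

1. *Change of enrichment, $V\mapsto\mathrm{Cat}(V)$ and $F\mapsto F_*$, is an $(\infty,2)$-functor from $(O\otimes\mathbb E_1)$-monoidal categories and lax functors to $O$-monoidal categories and lax functors.*
2. *Suppose $O$ is unital and each $V_o$ has an absorbing initial object. Then for every $W$ the functor*
$$\mathrm{Lax}_{O\otimes\mathbb E_1}(V,W)\longrightarrow\mathrm{Lax}_O(\mathrm{Cat}(V),\mathrm{Cat}(W))$$
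*is fully faithful. Its essential image consists of the $\Phi$ that satisfy the following conditions in each colour.*
   * **(Ob)** *For every $C$, the map $\mathrm{ob}\,C\to\mathrm{ob}\,\Phi C$ is surjective on $\pi_0$.*
   * **(Hom)** *If $f:C\to D$ is an equivalence on the hom object at a pair $(x,y)$, then $\Phi f$ is an equivalence on the hom object at $(\Phi x,\Phi y)$.*

Nothing is assumed about $W$, and the functors need not preserve initial objects. For $O=\mathbb E_n$, the two conditions depend only on the underlying lax $\mathbb E_0$-monoidal functor. So Lawson's implication becomes an equivalence: for a lax monoidal $F$, the space of its lax $\mathbb E_{n+1}$-refinements is equivalent to the space of lax $\mathbb E_n$-refinements of $F_*$.

There is a matching converse for the monoidal structures themselves.

**Theorem B.** *Let $1\le n\le m\le\infty$, and let $V$ be $\mathbb E_{n+1}$-monoidal with an absorbing initial object. Then $\mathrm{Cat}(-)$ induces an equivalence from the space of extensions of this structure to an $\mathbb E_{m+1}$-monoidal structure, to the space of extensions of the $\mathbb E_n$-monoidal structure on $\mathrm{Cat}(V)$ to an $\mathbb E_m$-monoidal structure.*

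Now let $W$ be presentably $\mathbb E_{n+1}$-monoidal. A *splitting* $\sigma=(W_+,W_-)$ is an ordered pair of full subcategories, closed under equivalence, such that:

* every object of $W$ is a coproduct $w_+\sqcup w_-$ with $w_\pm\in W_\pm$;
* $w_+\otimes w_-$ and $w_-\otimes w_+$ are initial for all $w_\pm\in W_\pm$.

We show in §8 that a splitting gives a monoidal decomposition $W\simeq W_+\times W_-$. Put $W^\sigma=W_+\times W_-^{\mathrm{rev}}$, where "rev" reverses the $\mathbb E_1$-direction used for enrichment. Taking opposites in the second factor gives an equivalence $D_\sigma:\mathrm{Cat}(W)\simeq\mathrm{Cat}(W^\sigma)$.

**Theorem C.** *Let $0\le n\le\infty$, and let $V,W$ be presentably $\mathbb E_{n+1}$-monoidal. Then $F\mapsto D_\sigma^{-1}F_*$ is an equivalence of spaces*
$$\coprod_{\sigma}\mathrm{Eq}_{\mathbb E_{n+1}}(V,W^\sigma)\ \xrightarrow{\ \simeq\ }\ \mathrm{Eq}_{\mathbb E_n}(\mathrm{Cat}(V),\mathrm{Cat}(W)).$$
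*For $n=0$, the components of these spaces correspond bijectively to the homotopy classes of all equivalences of categories $\mathrm{Cat}(V)\simeq\mathrm{Cat}(W)$.*

Theorem A(1) is the expected extension of Lawson's theorem to complete categories and 2-morphisms. The main results are Theorems A(2), B and C, which are new to the best of my knowledge.

The central step is to show that an evaluation functor, from enriched categories with a list of objects to lists of objects of $V$, is a localization. Testing against free categories on linear graphs follows Weber [We]. The evaluation functor is an analogue of the counit of an adjunction of Fujii and Lack [FL]. The treatment of the external product as a cartesian product follows [Ha1, RZ].

## 2. Standard facts

Write $\mathcal S$ for small spaces and $\mathrm{CAT}$ for large categories.

**(F1) Monoids.** Let $\mathcal X$ have finite products. A *$Q$-monoid* is a functor $M:Q^\otimes\to\mathcal X$ for which the inert maps exhibit $M(q_1,\dots,q_r)$ as $\prod_j M(q_j)$. These form a category $\mathrm{Mon}_Q(\mathcal X)\simeq\mathrm{Alg}_Q(\mathcal X^\times)$. Restriction along
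$$\mu:O^\otimes\times\Delta^{op}\to(O\otimes\mathbb E_1)^\otimes$$
identifies $(O\otimes\mathbb E_1)$-monoids with functors that are monoids in each variable [HA, §2.2.5, 2.4.2.5, 4.1.2.10].

Let $\mathcal M$ be the category of locally small monoidal categories and strong monoidal functors. An $(O\otimes\mathbb E_1)$-monoidal category is thus an $O$-monoid in $\mathcal M$. For any functor $V:B\to\mathcal M$, let $\int V\to B\times\Delta^{op}$ be the cocartesian fibration classified by $(b,[\ell])\mapsto V_b^{\ell}$. A morphism of $O^\otimes\times\Delta^{op}$ is *inert* if both components are.

**(F2) Pushforward.** Pullback along a cocartesian fibration $p:E\to B$ has a right adjoint $p_*:\mathrm{CAT}_{/E}\to\mathrm{CAT}_{/B}$. An object of $p_*D$ over $b$ is a section $s$ of $D$ over $E_b$. A morphism $s\to s'$ over $\beta$ is a transformation $s\Rightarrow s'\beta_!$ covering cocartesian transport along $\beta$ [HTT, §3.2.2; HA, §§B.3–B.4].

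**(F3) Localizations.** A functor $R:E\to E'$ is a *localization* if, for every $D$, it identifies $\mathrm{Fun}(E',D)$ with the full subcategory of functors $E\to D$ that invert every morphism inverted by $R$. A functor with a fully faithful adjoint is a localization. So is a functor between cocartesian fibrations over $B$ that preserves cocartesian morphisms and is a localization on each fibre [Hi1, 2.1.4].

**(F4) Monoidal localizations.** Suppose an $O$-monoidal category has a reflective subcategory in each colour, and all operations preserve local equivalences. Then the local objects form an $O$-monoidal category. The reflection is strong $O$-monoidal, and is left adjoint over $O^\otimes$ to the inclusion of operads [HA, 2.2.1.9].

**(F5) Enriched categories** [GH, §§4–5]. For a space $X$, let $\Delta^{op}_X\to\Delta^{op}$ be the left fibration with fibres $X^{\ell+1}$. A *flagged $V$-category* with objects $X$ is a functor $\Delta_X^{op}\to\int V$ over $\Delta^{op}$ that takes morphisms over inert maps to cocartesian morphisms. Composition has the form $C(x,y)\otimes C(y,z)\to C(x,z)$. Flagged categories form a cartesian fibration $\mathrm{ob}:\mathrm{Fl}(V)\to\mathcal S$.

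A functor is *fully faithful* if it is an equivalence on all hom objects. Isomorphisms and essential surjectivity refer to the underlying category, whose mapping spaces are $\mathrm{Map}(1,C(x,y))$. A *DK-equivalence* is a fully faithful, essentially surjective functor. A flagged category is *complete* if its spaces of paths between objects map by equivalences to its spaces of isomorphisms. The inclusion $\mathrm{Cat}(V)\subset\mathrm{Fl}(V)$ has a left adjoint $L$, which inverts exactly the DK-equivalences [GH, 5.6.6].

**(F6) Free categories.** Let $V$ be presentably monoidal. Categories with a fixed set $X$ of objects are algebras in $\mathrm{Fun}(X\times X,V)$ under matrix multiplication [Hi2, 4.5.3; RZ]. By the formula for free algebras, the free category on a graph $G$ has hom objects
$$\coprod_{r\ge0}\ \coprod_{x=z_0,\,z_1,\dots,\,z_r=y}G(z_0,z_1)\otimes\cdots\otimes G(z_{r-1},z_r).$$

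In particular, let $[v_1,\dots,v_\ell]$ be the free category on the linear graph with edges $v_i:i-1\to i$. Its hom object from $i$ to $j$ is $v_{i+1}\otimes\cdots\otimes v_j$ for $i\le j$, and $\varnothing$ otherwise. Composition is concatenation, and
$$\mathrm{Map}\big(([v_1,\dots,v_\ell];0,\dots,\ell),\,(C;x_0,\dots,x_\ell)\big)\simeq\prod_i\mathrm{Map}(v_i,C(x_{i-1},x_i)).\tag{1}$$

These linear categories exist, with the same properties, whenever $V$ has an absorbing initial object. Indeed, in a larger universe there is a fully faithful monoidal functor from $V$ to a presentably monoidal category that preserves $\varnothing$ [HA, 4.8.1.10], and the hom objects just listed lie in $V$.

Write $I$ for the case $\ell=0$, which exists for every $V$. It corepresents $\mathrm{ob}$, and $\mathbf I=LI$.

**(F7) Representables.** We use the enriched Yoneda lemma [Hi2]. A presentably monoidal $W$ has a complete self-enrichment $\underline W$ with $\mathrm{Map}(u,\underline W(w,w'))\simeq\mathrm{Map}(w\otimes u,w')$. For $w\in W$ and an object $z$ of a $W$-category $A$, there is an enriched functor $w\otimes A(z,-):A\to\underline W$ whose action is given by composition in $A$ [GH, §7.4; Hi2, §6].

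## 3. Lax functors and the Boardman–Vogt tensor product

The next lemma uses the familiar device of regarding a lax monoidal functor as a monoid in a category of lax squares.

**Lemma 3.1.** *Pullback along $\mu$ identifies $\mathrm{Lax}_{O\otimes\mathbb E_1}(V,W)$ with the category of functors $\int V\to\int W$ over $O^\otimes\times\Delta^{op}$ that preserve cocartesian lifts of inert morphisms.*

*Proof.* Pull back the universal cocartesian fibration along the two projections from $\mathrm{CAT}^2$, and use (F2) to form the exponential $\mathcal H\to\mathrm{CAT}^2$. Lifts to $\mathcal H$ of a pair of functors $K\to\mathrm{CAT}$ are then functors over $K$ between their unstraightenings.

An object of $\mathcal H$ is a functor $F:A\to A'$. A morphism $F\to G$ over $(f,f')$ is a transformation $f'F\Rightarrow Gf$. For a lift $K\to\mathcal H$, the transformation attached to an edge is invertible exactly when the corresponding functor preserves cocartesian lifts of that edge.

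A transformation into a product of functors is a tuple of transformations. Hence $\mathcal H$ has finite products, given by products of functors. A cone lying over a product cone in $\mathrm{CAT}^2$ is itself a product cone exactly when the transformations on its legs are invertible.

It follows that the fibre of $\mathrm{Mon}_{O\otimes\mathbb E_1}(\mathcal H)\to\mathrm{Mon}_{O\otimes\mathbb E_1}(\mathrm{CAT}^2)$ over $(V,W)$ is $\mathrm{Lax}_{O\otimes\mathbb E_1}(V,W)$. The corresponding fibre for two-variable monoids on $O^\otimes\times\Delta^{op}$ is the other category in the statement. Apply (F1) to $\mathcal H$ and to $\mathrm{CAT}^2$. ∎

## 4. The operad of enriched categories

Let $\mathcal U\to\mathcal S\times\Delta^{op}$ be the left fibration classified by $(X,[\ell])\mapsto X^{\ell+1}$. For a functor $X:K\to\mathcal S$, put $\mathcal U_X=K\times_{\mathcal S}\mathcal U$. Its objects are tuples $(k;x_0,\dots,x_\ell)$ with $x_i\in X(k)$.

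Given $V:B\to\mathcal M$, pull $\int V$ back to $B\times\mathcal U$ and push forward along the cocartesian fibration $B\times\mathcal U\to B\times\mathcal S$. Let $\mathrm{Fl}_BV$ be the full subcategory of the result spanned by the flagged $V_b$-categories, for $b\in B$. It has the following universal property.

> **(U)** Lifts of $(\beta,X):K\to B\times\mathcal S$ to $\mathrm{Fl}_BV$ are the functors $\mathcal U_X\to\int V$ over $B\times\Delta^{op}$ that take morphisms over $(\mathrm{id},\text{inert})$ to cocartesian morphisms.

By (F2), a morphism $C\to C'$ over $\beta:b\to b'$ and $f:X\to X'$ is a transformation $C\Rightarrow C'\circ\Delta^{op}_f$ covering $\beta$. Factoring it through cocartesian transport gives
$$\mathrm{Map}_{(\beta,f)}(C,C')\simeq\mathrm{Map}_{\mathrm{Fl}(V_{b'})_X}(\beta_!C,f^*C').\tag{2}$$
Call the morphism *tight* if $\beta_!C\to f^*C'$ is an equivalence. Tight morphisms are closed under composition. In (U), an edge $\kappa$ of $K$ goes to a tight morphism exactly when all morphisms over $(\kappa,\mathrm{id})$ go to cocartesian morphisms.

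Put $\mathrm{Enr}=\mathrm{Fl}_{\mathcal M}(\mathrm{id})$, so that $\mathrm{Fl}_BV=B\times_{\mathcal M}\mathrm{Enr}$.

**Lemma 4.1.**

1. *The functor $\mathrm{Fl}_BV\to B$ is the cocartesian fibration classified by $b\mapsto\mathrm{Fl}(V_b)$. Its cocartesian morphisms are the tight ones that are equivalences on objects.*
2. *Fully faithful functors are cartesian for $\mathrm{Fl}_BV\to B\times\mathcal S$.*
3. *$\mathrm{Enr}$ has finite products. A finite cone is a product cone exactly when its images in $\mathcal M$ and $\mathcal S$ are product cones and its legs are tight. Products of cocartesian morphisms are cocartesian.*

*Proof.* By (2), the morphism $C\to\beta_!C$ is cocartesian and $f^*C'\to C'$ is cartesian.

To identify the classifying functor, unstraighten the evaluation functors $\mathrm{Fl}(V_b)\times_{\mathcal S}\mathcal U\to\int V_b$, which are natural in $b$, and apply (U). The resulting functor to $\mathrm{Fl}_BV$ preserves cocartesian morphisms and is the identity on fibres. It is therefore an equivalence.

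Given $V_i$-categories $C_i$, let $\boxtimes_iC_i$ be the $\prod V_i$-category with objects $\prod\mathrm{ob}\,C_i$ whose $i$th component is $\mathrm{pr}_i^*C_i$. By (2), maps into it are tuples of maps into the $C_i$. A cone over product cones induces an equivalence to $\boxtimes_iC_i$ exactly when its legs are tight. Finally, $(\prod\beta_i)_!(\boxtimes_i C_i)\simeq\boxtimes_i\,\beta_{i!}C_i$. ∎

Consequently $\mathrm{Enr}^\times\to\mathcal M^\times$ is a cocartesian fibration of operads. The morphisms $\boxtimes_iC_i\to\beta_!(\boxtimes_iC_i)$ give locally cocartesian lifts, and these are closed under composition by part 3.

For an $(O\otimes\mathbb E_1)$-monoidal $W$, define
$$\mathrm{Fl}(W)^\otimes=O^\otimes\times_{\mathcal M^\times}\mathrm{Enr}^\times.$$
This is the usual $O$-monoidal structure: an operation $\phi$ acts by $\phi_!(C_1\boxtimes\cdots\boxtimes C_r)$.

**Proposition 4.2.** *For an operad $Q$ over $O$, the functor*
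$$\mathrm{ob}:\mathrm{Alg}_{Q/O}(\mathrm{Fl}(W))\to\mathrm{Mon}_Q(\mathcal S)$$
*is a cartesian fibration whose cartesian morphisms are the objectwise fully faithful ones. Its fibre $\mathcal A_X$ over $X$ is the category of functors $\mathcal U_X\to\int W$ over $O^\otimes\times\Delta^{op}$ that take morphisms over inert maps of $Q^\otimes\times\Delta^{op}$ to cocartesian morphisms.*

*Proof.* By (F1), an algebra is a lift $Q^\otimes\to\mathrm{Fl}_{O^\otimes}W$ that is a monoid in $\mathrm{Enr}$. By Lemma 4.1(3), this means that its objects form a monoid and that inert morphisms go to tight ones. Now (U) gives the fibre.

Restriction along $g:X'\to X$ preserves these conditions and gives an objectwise fully faithful map $g^*A\to A$. This map is objectwise cartesian by Lemma 4.1(2), hence cartesian. Every objectwise fully faithful map to $A$ over $g$ is equivalent to it. ∎

External products and change of enrichment along lax monoidal functors preserve DK-equivalences. For full faithfulness this is immediate. For essential surjectivity, note that the underlying category of $C\boxtimes D$ is the product of the underlying categories, and that isomorphic objects of $C$ remain isomorphic in $F_*C$.

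By (F4), $\mathrm{Cat}(W)$ is therefore $O$-monoidal, and $L:\mathrm{Fl}(W)^\otimes\to\mathrm{Cat}(W)^\otimes$ is left adjoint over $O^\otimes$ to the inclusion. In particular, operad maps out of $\mathrm{Cat}(W)^\otimes$ are the operad maps out of $\mathrm{Fl}(W)^\otimes$ that invert DK-equivalences.

**Proof of Theorem A(1).** Pullback and pushforward between slices of $\mathrm{CAT}$ are $\mathrm{CAT}$-enriched, since they are right adjoint to functors that commute with the action of $\mathrm{CAT}$ by products. By Lemma 3.1, postcomposition with a lax functor preserves the conditions in (U) and in Proposition 4.2. Thus
$$W\longmapsto\big(Q\mapsto\mathrm{Alg}_{Q/O}(\mathrm{Fl}(W))\big)$$
is an $(\infty,2)$-functor to $\mathrm{CAT}$-enriched presheaves on operads over $O$. Its values are representable. The enriched Yoneda lemma therefore makes $W\mapsto\mathrm{Fl}(W)^\otimes$ an $(\infty,2)$-functor. In terms of Proposition 4.2, $F_*$ acts by postcomposition with $F:\int V\to\int W$.

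Since $F_*$ preserves DK-equivalences, the categories of operad maps $\mathrm{Fl}(W)^\otimes\to Q^\otimes$ over $O^\otimes$ that invert DK-equivalences are also 2-functorial in $W$ and $Q$. They are corepresented by $\mathrm{Cat}(W)^\otimes$. A second application of the Yoneda lemma gives the required 2-functor, with $F_*L\simeq LF_*$ naturally in $F$. ∎

## 5. A localization lemma

Our evaluation functor will not preserve all cocartesian morphisms, so we need a strengthening of (F3).

**Lemma 5.1.** *Let $R:E\to E'$ be a functor over $B$ between cocartesian fibrations. Suppose that*

* *each $R_b$ has a fully faithful left adjoint $\lambda_b$;*
* *$R$ preserves every cocartesian morphism whose source lies in the image of some $\lambda_b$.*

*Then $R$ is a localization.*

*Proof.* Let $E^0\subset E$ be the full subcategory of objects $e$ such that $R$ preserves all cocartesian morphisms out of $e$. By cancellation for cocartesian morphisms [HTT, 2.4.1.7], $E^0$ is closed under cocartesian transport. So $R|_{E^0}$ is a functor between cocartesian fibrations that preserves cocartesian morphisms. On fibres it still has the fully faithful left adjoints $\lambda_b$. By (F3), it is a localization.

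Let $G:E\to D$ invert the morphisms inverted by $R$. We claim that $G$ is left Kan extended from $E^0$. Fix $e\in E_b$ and consider the functors
$$E^0_{/e}\ \longleftarrow\ (E^0_b)_{/e}\ \xrightarrow{\ R\ }\ (E'_b)_{/Re}.$$
The first has a left adjoint given by cocartesian transport to $b$. The second has a left adjoint induced by $\lambda_b$. Hence both are cofinal.

The counit of $\lambda_b\dashv R_b$ is inverted by $R$, so $G|_{E_b}\simeq G\lambda_bR_b$. On the middle category, the canonical cocone with vertex $G(e)$ is therefore the restriction of the canonical cocone of $G\lambda_b$ on $(E'_b)_{/Re}$. The latter is a colimit cocone because $\mathrm{id}_{Re}$ is terminal. This proves the claim.

Write $\mathrm{Fun}^R$ for functors that invert the morphisms inverted by $R$. In
$$\mathrm{Fun}(E',D)\to\mathrm{Fun}^R(E,D)\to\mathrm{Fun}^R(E^0,D),$$
the composite is an equivalence. The second functor is fully faithful by the claim and [HTT, 4.3.2.15]. So both functors are equivalences. ∎

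## 6. Proof of Theorem A(2)

We prove a version in several variables, which Theorem B requires.

Let $O$ be unital and let $k\ge0$. Let $V^1,\dots,V^k$ be $(O\otimes\mathbb E_1)$-monoidal, with absorbing initial objects in each colour. Put
$$V=\prod_iV^i,\qquad Q=\prod_i\mathrm{Fl}(V^i),\qquad\overline Q=\prod_i\mathrm{Cat}(V^i),$$
where the last two are products of $O$-monoidal categories. For $C=(C^1,\dots,C^k)$, write $\mathrm{ob}\,C$ and $C(x,y)$ for the objects and homs of $\boxtimes_iC^i$. Conditions (Ob) and (Hom) then make sense for lax functors out of $Q$ or $\overline Q$.

The projections $Q\to\mathrm{Fl}(V^i)$ give $Q$-monoids in $\mathrm{Enr}$. Their product is a map $\boxtimes:Q\to\mathrm{Fl}(V)$. For a lax functor $F:V\to W$, the composite $LF_*\boxtimes$ inverts DK-equivalences, so it descends to $\overline Q$.

**Theorem 6.1.** *The resulting functor $\mathrm{Lax}_{O\otimes\mathbb E_1}(V,W)\to\mathrm{Lax}_O(\overline Q,\mathrm{Cat}(W))$ is fully faithful. Its essential image consists of the functors satisfying (Ob) and (Hom).*

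The case $k=1$ is Theorem A(2). The case $k=0$ recovers the delooping theorem.

*Proof.* By Proposition 4.2, the map $\boxtimes$ consists of a monoid $X=\mathrm{ob}:Q^\otimes\to\mathcal S$ and a functor
$$\mathrm{ev}:\mathcal U_X\to\textstyle\int V,\qquad(C;x_0,\dots,x_\ell)\mapsto\big(C(x_0,x_1),\dots,C(x_{\ell-1},x_\ell)\big).$$
The algebra $F_*\boxtimes$ is the object $F\circ\mathrm{ev}$ of $\mathcal A_X$.

**Step 1: $X$ is the initial $Q$-monoid.** Let $\langle0\rangle\in Q^\otimes$ be the empty tuple. The functor $\mathrm{Map}_{Q^\otimes}(\langle0\rangle,-)$ is a monoid. It is initial by the Yoneda lemma, since every monoid is contractible at $\langle0\rangle$.

Because $O$ is unital, the value of this monoid at a colour $C$ of $Q$ is $\prod_i\mathrm{Map}(I,C^i)$. Its unique map to $X$ is evaluation at the object of $I$, which is an equivalence.

Hence $\mathcal A_X$ is a full subcategory of $\mathrm{Lax}_O(Q,\mathrm{Fl}(W))$. Moreover, for any lax functor $\Phi$, the unique map $X\to\mathrm{ob}\,\Phi$ is $x\mapsto\Phi x$.

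**Step 2: $\mathrm{ev}$ is a localization.** We apply Lemma 5.1 with $B=O^\otimes\times\Delta^{op}$. The composite $\mathcal U_X\to Q^\otimes\times\Delta^{op}\to B$ is a cocartesian fibration.

Its fibre over $((o_1,\dots,o_r),[\ell])$ is the product, over $i$ and $j$, of the categories of flagged $V^i_{o_j}$-categories with $\ell+1$ chosen objects. On this fibre, $\mathrm{ev}$ is the product of the functors taking consecutive hom objects. By (1), each factor has the left adjoint
$$(v_1,\dots,v_\ell)\mapsto([v_1,\dots,v_\ell];0,\dots,\ell).$$
The unit is an equivalence, so this left adjoint is fully faithful.

Factor a cocartesian morphism out of an object in the image of the left adjoint as one over $(\mathrm{id},\alpha)$ followed by one over $(\phi,\mathrm{id})$. For the first, the comparison map has components
$$v_{\alpha(t-1)+1}\otimes\cdots\otimes v_{\alpha(t)}\longrightarrow[v_1,\dots,v_\ell]\big(\alpha(t-1),\alpha(t)\big).$$
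These are equivalences by (F6), including when the tensor product is empty. So $\mathrm{ev}$ preserves the first morphism.

The functor $\mathrm{ev}$ preserves every cocartesian morphism over $(\phi,\mathrm{id})$. Indeed, a cocartesian morphism of $Q^\otimes$ is an inert morphism followed by an active cocartesian one. In $\mathrm{Enr}$ these become a product projection and a product of cocartesian morphisms, and both are tight. Thus Lemma 5.1 applies.

**Step 3: $F\mapsto F\circ\mathrm{ev}$ identifies $\mathrm{Lax}_{O\otimes\mathbb E_1}(V,W)$ with the full subcategory of $\mathcal A_X$ defined by (Hom).** By Step 2,
$$\mathrm{Fun}_{/B}(\textstyle\int V,\int W)\to\mathrm{Fun}_{/B}(\mathcal U_X,\int W)$$
is fully faithful. Its image consists of the functors that invert the morphisms inverted by $\mathrm{ev}$.

The functor $\mathrm{ev}$ is essentially surjective and preserves cocartesian lifts of inert morphisms. So $F$ preserves such lifts exactly when $F\circ\mathrm{ev}$ does. By Lemma 3.1 and Proposition 4.2, this says that $F$ is a lax functor exactly when $F\circ\mathrm{ev}\in\mathcal A_X$.

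Finally let $A\in\mathcal A_X$. Morphisms inverted by $\mathrm{ev}$ lie, up to equivalence, in fibres over $B$. A morphism in a fibre of $\int V$ or $\int W$ is an equivalence exactly when its inert projections to the fibres over the objects $(o_j,[1])$ are. Both $\mathrm{ev}$ and $A$ commute with these projections. So the inversion condition need only be checked over $(o,[1])$ for single colours $o$, where it is precisely (Hom).

**Step 4: completing the target.** Postcomposition with $L$ is left adjoint to the inclusion $\mathrm{Lax}_O(Q,\mathrm{Cat}(W))\subset\mathrm{Lax}_O(Q,\mathrm{Fl}(W))$. Let $A,A'\in\mathcal A_X$. The unit $A'\to LA'$ is cartesian by Proposition 4.2. Therefore
$$\mathrm{Map}(A,A')\to\mathrm{Map}(A,LA')\simeq\mathrm{Map}(LA,LA')$$
is a base change of $\mathrm{Map}(X,X)\to\mathrm{Map}(X,\mathrm{ob}\,LA')$. Both of these spaces are contractible by Step 1. So $L$ is fully faithful on $\mathcal A_X$.

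Each $LA$ satisfies (Ob). Conversely, suppose $\Phi:Q\to\mathrm{Cat}(W)$ satisfies (Ob). The cartesian lift $A\to\Phi$ of $X\to\mathrm{ob}\,\Phi$ is then objectwise a DK-equivalence, so $\Phi\simeq LA$. Since $A\to LA$ is objectwise fully faithful, $A$ satisfies (Hom) exactly when $LA$ does.

Thus $F\mapsto LF_*\boxtimes$ is fully faithful into $\mathrm{Lax}_O(Q,\mathrm{Cat}(W))$, with image given by (Ob) and (Hom).

**Step 5: completing the source.** Precomposition with $L:Q\to\overline Q$ is fully faithful. Each map $C\to LC$ is fully faithful and surjective on components of objects. Hence a lax functor $\Phi$ on $\overline Q$ satisfies (Ob) and (Hom) exactly when $\Phi L$ does. The theorem follows from Step 4. ∎

**Remark 6.2.** Steps 1–3 apply unchanged to flagged categories with a set of objects, which is Lawson's setting. Change of enrichment is locally fully faithful there too. In the description of its image, (Ob) is replaced by the condition that $\mathrm{ob}\,C\to\mathrm{ob}\,\Phi C$ is a bijection.

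## 7. Proof of Theorem B

Call a functor *faithful* if it induces monomorphisms on mapping spaces.

**Lemma 7.1.** *Let $i:K\to K'$ be an equivalence on maximal subgroupoids and surjective on $\pi_0$ of all mapping spaces. Then $i$ is left orthogonal to every faithful functor $Y\to Z$.*

*Proof.* Apply the fully faithful nerve to simplicial spaces, $N_j=\mathrm{Map}([j],-)$, and factor
$$NY\to NZ\times_{\mathrm{cosk}_0NZ}\mathrm{cosk}_0NY\to NZ.$$
The first map is a levelwise monomorphism, while $Ni$ is levelwise surjective on $\pi_0$. The second is a base change of a map of $0$-coskeleta, while $Ni$ is an equivalence in degree $0$. So $Ni$ is left orthogonal to both. ∎

Let $\mathcal M_\varnothing\subset\mathcal M$ be the full subcategory of monoidal categories with an absorbing initial object. It is closed under finite products. Applying §4 to the tautological monoid on $\mathcal M_\varnothing^\times$ gives an operad map
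$$c:\mathcal M_\varnothing^\times\to\mathrm{CAT}^\times,\qquad V\mapsto\mathrm{Cat}(V).$$
For an $O$-monoid $V$ in $\mathcal M_\varnothing$, the $O$-monoidal category $\mathrm{Cat}(V)$ is $c\circ V$.

Let $\mathrm{CAT}_*$ be the category of pointed categories. If $P$ is unital, then $\langle0\rangle$ is initial in $P^\otimes$, so every $P$-monoid in $\mathrm{CAT}$ lifts uniquely to $\mathrm{CAT}_*$. The operad $\mathcal M_\varnothing^\times$ is unital, because the trivial monoidal category is initial in $\mathcal M$. Thus $c$ lifts uniquely to $c':\mathcal M_\varnothing^\times\to\mathrm{CAT}_*^\times$.

On spaces of operations, $c'$ is the map
$$\mathrm{Map}_{\mathcal M}\Big(\prod_i V^i,W\Big)\to\mathrm{Map}_{\mathrm{CAT}_*}\Big(\prod_i\mathrm{Cat}(V^i),\mathrm{Cat}(W)\Big),\qquad F\mapsto LF_*\boxtimes.$$
This is the restriction to strong functors of the map in Theorem 6.1 for $O=\mathbb E_0$. The underlying functors agree, naturally in $F$, by Lemma 4.1(1). The pointings agree because both come by completion from a map $I\to F_*(I\boxtimes\cdots\boxtimes I)$, and the space of such maps is contractible.

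Strong functors form a union of components in the space of lax functors. So Theorem 6.1 shows that $c'$ is faithful.

For $1\le n\le m$, the functor $\mathbb E_n^\otimes\to\mathbb E_m^\otimes$ satisfies the hypotheses of Lemma 7.1. Every inert morphism of its target comes from an inert morphism of its source, so the unique diagonal in a square of operad maps is again an operad map. Hence the square of spaces
$$\begin{array}{ccc}
\mathrm{Mon}_{\mathbb E_m}(\mathcal M_\varnothing)^\simeq&\longrightarrow&\mathrm{Mon}_{\mathbb E_m}(\mathrm{CAT}_*)^\simeq\\
\downarrow&&\downarrow\\
\mathrm{Mon}_{\mathbb E_n}(\mathcal M_\varnothing)^\simeq&\longrightarrow&\mathrm{Mon}_{\mathbb E_n}(\mathrm{CAT}_*)^\simeq
\end{array}$$
is cartesian. Since $\mathbb E_n$ and $\mathbb E_m$ are unital, we may replace $\mathrm{CAT}_*$ by $\mathrm{CAT}$. Taking vertical fibres proves Theorem B. ∎

## 8. Proof of Theorem C

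All bases in this section are presentably $\mathbb E_{n+1}$-monoidal.

### 8.1. Splittings and partial opposites

Let $\sigma=(W_+,W_-)$ be a splitting, and write $1=e_+\sqcup e_-$. For $w=w_+\sqcup w_-$, distributivity shows that both maps
$$e_+\otimes w\longleftarrow e_+\otimes w_+\longrightarrow w_+$$
are equivalences. The same holds with $e_+$ on the right. In particular, both maps $e_+\otimes e_+\to e_+$ are equivalences. By the dual of [HTT, 5.2.7.4], each of $e_+\otimes-$ and $-\otimes e_+$ is a coreflection $\pi_+$ onto $W_+$. Define $\pi_-$ likewise.

The functor $(\pi_+,\pi_-):W\to W_+\times W_-$ is right adjoint to the coproduct functor. The equivalences above show that the unit and counit are invertible.

The two formulas for $\pi_\pm$ show that the morphisms it inverts are stable under tensoring on either side. Every operation of $\mathbb E_{n+1}$ acts as an iterated tensor product in some order. So (F4), applied to $W^{op}$, makes $W\simeq W_+\times W_-$ an $\mathbb E_{n+1}$-monoidal equivalence.

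Define $W_-^{\mathrm{rev}}$ by precomposing $\mathbb E_n^\otimes\times\Delta^{op}\to\mathrm{CAT}$ with the order reversal of $\Delta$. This reversal lifts to the involution $(x_0,\dots,x_\ell)\mapsto(x_\ell,\dots,x_0)$ of $\mathcal U$ over $\mathcal S$.

A functor from $\mathcal U_X$ to $\int(W_+\times W_-)$ is a pair of functors. Apply the involution to the second member of the pair. By Proposition 4.2 and the Yoneda lemma, this defines an $\mathbb E_n$-monoidal equivalence $D_\sigma:\mathrm{Fl}(W)\simeq\mathrm{Fl}(W^\sigma)$. It preserves spaces of objects, and
$$(D_\sigma C)(x,y)=\big(\pi_+C(x,y),\ \pi_-C(y,x)\big).$$
It preserves and reflects fully faithful functors. It does not change which objects are isomorphic, since this can be tested in the two factors separately. Hence it descends to an $\mathbb E_n$-monoidal equivalence $\mathrm{Cat}(W)\simeq\mathrm{Cat}(W^\sigma)$.

### 8.2. Two lemmas

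Let $T(u,u')$ be the completion of the free category on edges $u:0\to1$ and $u':1\to0$. As a bipointed category, it corepresents
$$(C;x,y)\mapsto\mathrm{Map}(u,C(x,y))\times\mathrm{Map}(u',C(y,x)).\tag{3}$$
Put $\Sigma u=T(u,\varnothing)=L[u]$. Thus $\Sigma\varnothing=\mathbf I\sqcup\mathbf I$.

**Lemma 8.1.** *An equivalence $\Phi:\mathrm{Cat}(V)\to\mathrm{Cat}(W)$ with $\Phi\mathbf I\simeq\mathbf I$ preserves fully faithful functors.*

*Proof.* Since $\mathrm{ob}=\mathrm{Map}(\mathbf I,-)$, the equivalence preserves and reflects essential surjectivity. It suffices to show that the fully faithful functors are exactly those right orthogonal to the essentially surjective ones.

A fully faithful functor between complete categories is $\mathrm{ob}$-cartesian and a monomorphism on objects, so it has this orthogonality property. Conversely, right orthogonality to all the maps $\Sigma\varnothing\to\Sigma v$ implies full faithfulness by (3). ∎

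**Lemma 8.2.** *Let $J=A\sqcup_{\mathbf I}A'$ be a pushout in $\mathrm{Cat}(W)$ along an object $p$. Suppose $1\to A'(p,p)$ is an equivalence. Then, for $x\in A$ and $y\in A'$, the object $A(x,p)\otimes A'(p,y)$ is a retract of $J(x,y)$.*

*Proof.* The enriched functors $A(x,-)$ and $A(x,p)\otimes A'(p,-)$ of (F7) agree at $p$. They land in a small full subcategory of $\underline W$, so they glue to a functor $G:J\to\underline W$. Consider
$$A(x,p)\otimes A'(p,y)\to J(x,y)\to G(x)\otimes J(x,y)\to G(y)=A(x,p)\otimes A'(p,y).$$
The three maps are composition in $J$, insertion of the unit $1\to A(x,x)=G(x)$, and the action of $G$. By functoriality of $G$, the composite acts on this unit first by $A(x,p)$ and then by $A'(p,y)$. By the unit laws in $A$ and $A'$, it is the identity. ∎

### 8.3. The splitting of an equivalence

Let $\Phi:\mathrm{Cat}(V)\to\mathrm{Cat}(W)$ be an $\mathbb E_n$-monoidal equivalence. Its unit constraint identifies $\mathrm{ob}\,C$ with $\mathrm{ob}\,\Phi C$, so it induces an equivalence on bipointed categories. Define
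$$a(v)=(\Phi\Sigma v)(0,1),\qquad b(v)=(\Phi\Sigma v)(1,0).$$

**Proposition 8.3.** *The essential images of $a$ and $b$ form a splitting $\sigma(\Phi)$ of $W$, and $\Phi\Sigma v\simeq T(av,bv)$ as bipointed categories.*

*Proof.* Both base points $\mathbf I\to\Sigma v$ are fully faithful. By Lemma 8.1, the units $1\to(\Phi\Sigma v)(i,i)$ are equivalences.

Glue $\Sigma v$ and $\Sigma v'$ along their targets. The pushout $J$ is the completed free category on
$$x\xrightarrow{\ v\ }p\xleftarrow{\ v'\ }y.$$
By (F6), the functor $(x,y):\mathbf I\sqcup\mathbf I\to J$ is fully faithful. Lemma 8.1 then gives $(\Phi J)(x,y)\simeq\varnothing$. Since $\Phi$ preserves pushouts, Lemma 8.2 makes $av\otimes bv'$ a retract of $\varnothing$. Gluing along sources instead does the same for $bv\otimes av'$. Therefore
$$av\otimes bv'\simeq\varnothing\simeq bv\otimes av'\qquad\text{for all }v,v'.\tag{4}$$

By (4) and (F6), the category $T(av,bv)$ has endomorphism object $1$ at each base point, and its other two hom objects are $av$ and $bv$. So the canonical functor $T(av,bv)\to\Phi\Sigma v$ is fully faithful. It is also essentially surjective, and hence an equivalence.

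By (3), $T(v,v')$ is the bipointed coproduct of $\Sigma v$ with the category obtained from $\Sigma v'$ by exchanging its base points. It follows that
$$\Phi T(v,v')\simeq T(av\sqcup bv',\ bv\sqcup av').$$
Let $a',b'$ be the functors associated with $\Phi^{-1}$. For $w\in W$ we obtain
$$\Sigma w\simeq\Phi T(a'w,b'w)\simeq T(aa'w\sqcup bb'w,\ ba'w\sqcup ab'w).$$
By (F6), the second argument on the right is a coproduct summand of $(\Sigma w)(1,0)=\varnothing$, so it is initial. Comparing hom objects from $0$ to $1$ now gives $w\simeq aa'w\sqcup bb'w$. Together with (4), this proves that we have a splitting. ∎

### 8.4. Conclusion

The map in Theorem C is a monomorphism on each summand, by Theorem A. For $\Phi=D_\sigma^{-1}F_*$, the functors $a$ and $b$ are the two components of the equivalence $F$. So $\sigma(\Phi)=\sigma$, and different summands have disjoint images.

For surjectivity, take any $\Phi$, and put $\sigma=\sigma(\Phi)$ and $\Psi=D_\sigma\Phi$. Then
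$$(\Psi\Sigma v)(1,0)=(\pi_+bv,\ \pi_-av)\simeq\varnothing.$$
Apply Proposition 8.3 to $\Psi$. It gives $\Psi\Sigma v\simeq\Sigma(a_\Psi v)$, with $a_\Psi$ essentially surjective. So both $\Psi$ and $\Psi^{-1}$ preserve the class of bipointed categories of the form $\Sigma u$.

By (3), a bipointed functor is an equivalence on the distinguished hom object exactly when every functor $\mathrm{Map}(\Sigma u,-)$ on bipointed categories inverts it. Hence $\Psi$ and $\Psi^{-1}$ satisfy (Hom). Both satisfy (Ob), because they preserve spaces of objects.

By Theorem A, $\Psi\simeq F_*$ and $\Psi^{-1}\simeq G_*$ for lax $\mathbb E_{n+1}$-monoidal functors $F$ and $G$. Full faithfulness gives $GF\simeq\mathrm{id}$ and $FG\simeq\mathrm{id}$. An equivalence of operads over $\mathbb E_{n+1}$ preserves cocartesian morphisms, so $F$ is a strong monoidal equivalence. Thus $\Phi\simeq D_\sigma^{-1}F_*$, which proves the first assertion.

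Finally, let $\Phi:\mathrm{Cat}(V)\to\mathrm{Cat}(W)$ be an arbitrary equivalence of categories. Neither $\Phi\mathbf I$ nor $\Phi^{-1}\mathbf I$ is initial, so each has an object. This gives functors $\mathbf I\to\Phi\mathbf I$ and $\Phi\mathbf I\to\mathbf I$. The space $\mathrm{Map}(\mathbf I,\mathbf I)=\mathrm{ob}\,\mathbf I$ is connected over either base, and hence so is $\mathrm{Map}(\Phi\mathbf I,\Phi\mathbf I)$. The two functors are therefore mutually inverse.

Evaluation at $\mathbf I$ thus gives a fibre sequence
$$\mathrm{Eq}_{\mathbb E_0}(\mathrm{Cat}(V),\mathrm{Cat}(W))\to\mathrm{Eq}(\mathrm{Cat}(V),\mathrm{Cat}(W))\to B\mathrm{Aut}(\mathbf I).$$
The base is simply connected, so the first map is a bijection on components. ∎

## 9. Consequences and sharpness

**Iterated enrichment.** The empty category is an absorbing initial object of $\mathrm{Cat}(V)$, so Theorem A iterates. If $V$ has an absorbing initial object, then
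$$\mathrm{Lax}_{\mathbb E_{n+k}}(V,W)\to\mathrm{Lax}_{\mathbb E_n}(\mathrm{Cat}^k(V),\mathrm{Cat}^k(W))$$
is fully faithful for all $k$, where $\mathrm{Cat}^k$ denotes $k$-fold enrichment.

**Braidings.** Let $V$ be an ordinary braided category with an absorbing initial object. By Theorem B, $\mathrm{Cat}(V)$ admits a braiding if and only if the braiding of $V$ is symmetric. In that case the space of braidings is contractible. This strengthens the observation of Joyal and Street by excluding all braidings, including any not built from the given one.

**Exactly one level of commutativity is lost.** For $1\le n<\infty$, let $V$ be presheaves on $G=\Omega^{n+1}(S^{n+1}\vee S^{n+1})$ with Day convolution. Its invertible objects form the $\mathbb E_{n+1}$-group $G$. If the structure on $\mathrm{Cat}(V)$ extended to $\mathbb E_{n+1}$, Theorem B would extend the structure on $G$ to $\mathbb E_{n+2}$. Then $S^{n+1}\vee S^{n+1}$ would be a loop space, contradicting its nonzero Whitehead product.

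**Symmetric monoidal bases.** An $(\mathbb E_\infty\otimes\mathbb E_1)$-structure is determined by its restriction to $\mathbb E_\infty$, so $W^\sigma\simeq W$ when $n=\infty$. For presentably symmetric monoidal $V$ and $W$, Theorem C becomes
$$\mathrm{Eq}_{\mathbb E_\infty}(\mathrm{Cat}(V),\mathrm{Cat}(W))\simeq\mathrm{Eq}_{\mathbb E_\infty}(V,W)\times\{\text{splittings of }W\}.$$

The cartesian category $\mathrm{Cat}_{(\infty,k)}$ has exactly two splittings, because its terminal object is not a nontrivial coproduct. By induction its space of automorphisms is discrete with $2^k$ points, in agreement with [To, BS].

For $\mathbb E_\infty$-rings, the functor $R\mapsto\mathrm{Mod}_R$ is fully faithful [HA, 7.1.2.7], and splittings of $\mathrm{Mod}_R$ correspond to idempotents of $\pi_0R$. Hence
$$\mathrm{Eq}_{\mathbb E_\infty}(\mathrm{Cat}(\mathrm{Mod}_R),\mathrm{Cat}(\mathrm{Mod}_S))\simeq\mathrm{Eq}(R,S)\times\{\text{idempotents of }\pi_0S\}.$$
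In particular, the symmetric monoidal automorphisms of the category of spectral categories form the discrete group $\mathbb Z/2$, generated by $C\mapsto C^{op}$.

**Neither hypothesis of Theorem A(2) can be omitted.**

* Let $V=W$ be the discrete symmetric monoidal category $(\mathbb N,+)$, which has no initial object. Every $V$-category satisfies $C(x,y)+C(y,x)=C(x,x)=0$, so all its hom objects are $0$. The inequivalent monoidal functors $\mathrm{id}$ and $0$ therefore induce equivalent lax functors.
* Let $O$ be the trivial operad, which is not unital, and take $V=*$ and $W=\mathcal S$. The group $\mathbb Z$ defines a lax monoidal functor $F$ with endomorphism space $\mathbb Z$. The endomorphism space of $F_*$ is $\mathrm{Map}(S^1,S^1)\simeq\mathbb Z\times S^1$.
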